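# Generalized backward stochastic differential equations with $Z$ in the boundary coefficient and nonlinear oblique boundary conditions

Claude

*Autonomous unpublished manuscript*

We study generalized backward stochastic differential equations in which the coefficient of the boundary local time depends on the martingale integrand $Z$. Comparison and uniqueness hold among solutions for which a fixed oscillation of $Z$ within time $\delta$ has probability at most $\exp(-\delta^{-q})$ for some $q>1/2$, and the exponent $1/2$ is sharp. We prove existence in this class for path-dependent data, without convexity, and obtain a Feynman–Kac formula for capillary and other nonlinear oblique boundary conditions.

## 1. Introduction

Since the work of Pardoux and Peng [15], backward stochastic differential equations (BSDEs) have served as a non-Markovian counterpart of semilinear parabolic equations. Pardoux and Zhang [16] brought Neumann conditions into this theory by adding a term $\int h(s,Y_s)\,dk_s$, where $k$ is the boundary local time of a reflected diffusion $X$. Their generalized BSDEs have been applied to control by Li and Tang [11], to path-dependent equations by Di Persio, Garbelli and Zălinescu [7], and to games with random coefficients by Buckdahn, Li and Li [3].

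To our knowledge, the coefficient $h$ is independent of $Z$ in all work on these equations. This confines the theory to boundary conditions of the form $\partial u/\partial n+H(t,x,u)=0$. Our purpose is to solve the equation

$$
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+\int_t^T h(s,Y_s,Z_s)\,dk_s-\int_t^T Z_s\cdot\sigma(X_s)\,dW_s. \tag{1}
$$

In the Markovian case it corresponds to the problem

$$
\begin{cases}
\partial_tu+\mathcal Lu+F(t,x,u,\nabla u)=0, & x\in G,\\
\dfrac{\partial u}{\partial n}+H(t,x,u,\nabla u)=0, & x\in\partial G,\\
u(T,x)=l(x). &
\end{cases} \tag{2}
$$

Problem (2) covers the capillary condition, as well as control problems and games in which the direction of reflection is chosen. Its analytic theory is classical; see Dong [8], Lieberman [12] and Barles [1].

The difficulty with (1) is that $dk$ is singular with respect to $dt$. The stochastic integral determines $Z$ only $dt$-almost everywhere, while $h$ reads $Z$ on a Lebesgue null set. BSDEs with a general clock, as in El Karoui and Huang [9], do not allow the driver to depend on $Z$ on such a set. Nor can a term $\beta\cdot Z\,dk$ be removed by Girsanov's theorem.

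Requiring $Z$ to be bounded and continuous gives (1) a meaning, but we show that it does not give uniqueness. The decisive quantity is the probability that $Z$ moves quickly. If a fixed oscillation within time $\delta$ has probability at most $\exp(-\delta^{-q})$, uniqueness holds for $q>1/2$ and can fail for $q<1/2$. For Lipschitz path-dependent data we construct a solution with this property for every $q<1$. We treat bounded scalar solutions and non-degenerate $\sigma$, and do not decide the endpoint $q=1/2$.

The uniqueness proof spreads the drift $\beta\,dk$ over the next $\delta$ units of time and removes the resulting ordinary drift by a change of measure. The entropy of this change is at most $\delta^{-1/2-\varepsilon}$ for any $\varepsilon>0$, which explains the threshold.

Several ideas come from earlier work. Cheridito, Soner, Touzi and Victoir [5] obtain uniqueness for second order BSDEs by restricting the regularity of $Z$. Our counterexample is a quantitative form of the fact that a singular drift creates arbitrage; see Delbaen and Schachermayer [6]. For existence we freeze the path on a time grid, as in Bouchard, Loeper and Tan [2], measure paths in $L^p$, as in Ren, Touzi and Zhang [17], and use the perturbation and scaling methods of Caffarelli [4] and Simon [18].

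Section 2 states the main theorem and proves comparison. Section 3 treats the Markovian case, and Section 4 proves existence for path-dependent data. Section 5 contains the counterexample.

## 2. Generalized BSDEs with $Z$ in the boundary coefficient

### 2.1. Notation and assumptions

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with completed natural filtration $(\mathcal F_t)$. Let $G\subset\mathbb R^d$ be a bounded connected open set with smooth boundary and inward unit normal $n$. Fix $\phi\in C^\infty(\overline G)$ with $\phi>0$ in $G$, and with $\phi=0$ and $\nabla\phi=n$ on $\partial G$.

Let $b:\overline G\to\mathbb R^d$ and $\sigma:\overline G\to\mathbb R^{d\times d}$ be Lipschitz, with $\sigma(x)$ invertible for every $x$. Put $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^*\nabla^2)+b\cdot\nabla$. By Lions and Sznitman [13], the equation

$$
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s+n(X_s)\,dk_s
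$$

has a unique solution in $\overline G$ from each starting point, with $k$ continuous, non-decreasing, and increasing only when $X\in\partial G$. We write $(X^{t,x},k^{t,x})$ for the solution started from $(x,0)$ at time $t$.

Itô's formula for $\phi(X)$, applied between $s$ and the last boundary visit before $t$, bounds $k_t-k_s$ by the oscillation on $[s,t]$ of an Itô process with bounded coefficients. Hence

$$
\mathbb P\Big(k_t-k_s+\sup_{s\le v\le t}|X_v-X_s|>\eta\Big)\le C\exp\Big(-\frac{\eta^2}{C(t-s)}\Big). \tag{3}
$$

Fix $K\ge1$, $\theta\in(0,1]$ and $p\in[2,\infty)$. Our basic hypothesis is the following.

**(H₁)** The variable $\xi$ is bounded and $\mathcal F_T$-measurable. The real-valued coefficients $f,h$ are progressively measurable, $f(\cdot,0,0)$ and $h(\cdot,0,0)$ are bounded, and:

- (i) $f$ and $h$ are $K$-Lipschitz in $y\in\mathbb R$ and in $z\in\mathbb R^d$;
- (ii) $h$ is non-increasing in $y$;
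- (iii) if $X_t\in\partial G$ and $\lambda\ge0$, then $\lambda+h(t,y,z+\lambda n(X_t))-h(t,y,z)\ge\theta\lambda$.

For existence we need continuity in the path. For a Borel map $\omega:[0,T]\to\mathbb R^d$, put $\|\omega\|_t=(\int_0^t|\omega_s|^p\,ds)^{1/p}$.

**(H₂)** The data have the form
$$
\xi=g(X_T,X),\qquad f(t,y,z)=F(t,X_t,X,y,z),\qquad h(t,y,z)=H(t,X_t,X,y,z),
$$
where $g,F,H$ are defined for all Borel paths $\omega$ in $\overline G$. Conditions (i)–(iii) hold for each fixed $(t,x,\omega)$, the last one when $x\in\partial G$. The functions $g$, $F(\cdot,0,0)$ and $H(\cdot,0,0)$ are bounded by $K$. For $\Phi=F$ and $\Phi=H$,

$$
\begin{aligned}
|g(x,\omega)-g(x',\omega')|&\le K\big(|x-x'|+\|\omega-\omega'\|_T\big),\\
|\Phi(t,x,\omega,y,z)-\Phi(t',x',\omega',y,z)|&\le K(1+|z|)\big(|t-t'|^{1/2}+|x-x'|+\|\omega-\omega'\|_{t\vee t'}\big).
\end{aligned}
$$

An example is the capillary coefficient $H=\varkappa(t,x,\omega)\sqrt{1+|z|^2}$, where $|\varkappa|\le1-\theta$ and $\varkappa$ has the above continuity.

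Unless stated otherwise, $C$ denotes a constant depending only on $G,b,\sigma,K,\theta,p,T$. We often use that, for $x\in\overline G$ and bounded $r$, the set $B(x,r)\cap G$ contains a ball of radius $r/C$. An affine function with oscillation $\eta$ on this set therefore has slope at most $C\eta/r$.

### 2.2. Existence and uniqueness theorem

For a process $U$ and an interval $J$, put
$$
\operatorname{osc}_\delta(U;J)=\sup\{|U_s-U_t|:s,t\in J,\ |s-t|\le\delta\}.
$$

**Definition 2.1.** *A process $U$ is $q$-regular if there is a deterministic finite set $\Sigma\subset[0,T]$ such that, for every compact interval $J\subset[0,T]\setminus\Sigma$ and every $\eta>0$, the process is continuous on $J$ and*
$$
\mathbb P\big(\operatorname{osc}_\delta(U;J)>\eta\big)\le\exp(-\delta^{-q})\qquad\text{for all small }\delta.
$$
*A solution of (1) is a pair of bounded progressively measurable processes $(Y,Z)$ satisfying (1) for all $t$, almost surely. It is regular if $Z$ is $q$-regular for some $q>1/2$.*

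**Remark 2.1.** The definition involves only the measure $\mathbb P$. By (3), $X$ and $k$ are $q$-regular for every $q<1$, as are Itô processes with bounded coefficients. If the $\alpha$-Hölder norm of $Z$ satisfies $\mathbb E\exp(c\|Z\|_{C^\alpha}^{r})<\infty$ for some $c>0$, then $Z$ is $q$-regular for every $q<\alpha r$.

The following theorem is the main result of the paper.

**Theorem 2.1.**

(i) *Let $(Y,Z)$ and $(Y',Z')$ be regular solutions for data $(\xi,f,h)$ and $(\xi',f',h')$ satisfying (H₁). If $\xi\le\xi'$, $f\le f'$ and $h\le h'$, then $Y\le Y'$. In particular, (1) has at most one regular solution, up to the values of $Z$ at finitely many times.*

(ii) *Under (H₂), equation (1) has a regular solution. The process $Z$ is continuous on $[0,T)$ and $q$-regular for every $q<1$.*

(iii) *Let $X$ be reflected Brownian motion in the unit disc, and let $\xi=0$, $f=0$ and $h(t,y,z)=X_t^\perp\cdot z$, where $x^\perp=(-x_2,x_1)$. These data satisfy (H₂). Besides the zero solution, (1) has a solution with $Y_0>0$ for which $Z$ is continuous on $[0,T)$ and $q$-regular for every $q<1/2$.*

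We begin with the change of measure. The delayed drift can push $X$ into the boundary and so create more local time. The next lemma shows that obliqueness controls this feedback.

**Lemma 2.2.** *Fix $0\le t_0<t_1\le T$ and $a\in(0,1/2)$. Let $\mu,\beta$ be progressively measurable, $\mathbb R^d$-valued and bounded by $2K$, with $\beta\cdot n(X)\ge\theta-1$ when $X\in\partial G$. For $\delta\in(0,1)$ put*
$$
\beta^\delta_t=\frac1\delta\int_{(t-\delta)\vee t_0}^t\beta_s\,dk_s,\qquad m_t=k_t-k_{(t-\delta)\vee t_0}.
$$
*There are stopping times $\tau=\tau_\delta\in[t_0,t_1]$, with $m\le\delta^a$ on $[t_0,\tau]$, for which the following holds. Let $\mathbb Q_\delta$ be the Girsanov measure under which*
$$
d\widetilde W_t=dW_t-1_{[t_0,\tau]}(t)\,\sigma(X_t)^{-1}(\mu_t+\beta^\delta_t)\,dt
$$
*defines a Brownian motion. Then:*

(a) *$\mathbb Q_\delta(\tau<t_1)\to0$ as $\delta\to0$.*

(b) *For $j\ge1$ and $t_0\le s\le t\le t_1$,*
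$$
\Big\|k_{t\wedge\tau}-k_{s\wedge\tau}+\sup_{s\le v\le t}|X_{v\wedge\tau}-X_{s\wedge\tau}|\Big\|_{L^j(\mathbb Q_\delta)}\le C_j\big(\sqrt{t-s}+\delta^a\big).
$$

(c) *If $q>1-a$ and $\mathbb P(\mathcal A_\delta)\le\exp(-\delta^{-q})$ for small $\delta$, then $\mathbb Q_\delta(\mathcal A_\delta)\to0$.*

**Proof.** To simplify notation, take $t_0=0$ and let all processes be constant at negative times. Choose $\eta_0>0$ such that $2K|\nabla\phi(x)-\nabla\phi(x')|\le\theta/2$ whenever $|x-x'|\le\eta_0$. Set
$$
\tau=t_1\wedge\inf\{t:\ m_t\ge\delta^a\ \text{ or }\ \operatorname{osc}_\delta(X;[0,t])\ge\eta_0\}.
$$
For $t\le\tau$ we have
$$
|\beta^\delta_t|\le 2K\,\frac{m_t}{\delta},\qquad \nabla\phi(X_t)\cdot\beta^\delta_t\ge-\Big(1-\frac\theta2\Big)\frac{m_t}\delta.
$$
In particular the Girsanov drift is bounded, so $\mathbb Q_\delta$ is well defined.

Put
$$
\kappa_t=\int_{t-\delta}^t\Big(1-\frac{t-s}{\delta}\Big)dk_s,\qquad S_t=\kappa_t-\phi(X_t).
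$$
Then $S\le\kappa\le m$ and $d\kappa=dk-\delta^{-1}m\,dt$. Let $O(s,t)$ be the sum of the oscillations on $[s,t]$ of the two processes
$$
\int_0^\cdot\big[\nabla\phi\cdot\sigma\,d\widetilde W+(\mathcal L\phi+\nabla\phi\cdot\mu)\,dv\big],\qquad \int_0^\cdot\big[\sigma\,d\widetilde W+(b+\mu)\,dv\big].
$$
Under $\mathbb Q_\delta$ these are Itô processes whose coefficients are bounded uniformly in $\delta$. The $dk$ terms cancel in $dS$, and we obtain

$$
S_t-S_s+\frac{\theta}{2\delta}\int_s^tm_v\,dv\le O(s,t),\qquad 0\le s\le t\le\tau. \tag{4}
$$

To prove (a), put $O^*=\sup_{t-s\le\delta}O(s,t)>0$ and $c_0=2+2/\theta$. We claim that $S<c_0O^*$ on $[0,\tau]$. Otherwise let $t$ be the first time at which $S_t=c_0O^*$. Since $S_0\le0$, inequality (4) gives $t>\delta$. It also gives $m_s\ge S_s\ge(c_0-1)O^*$ for $s\in[t-\delta,t]$. Applying (4) on this interval yields $\theta(c_0-1)/2\le1$, which is false.

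The process $\kappa$ increases only at boundary times, where it equals $S$. Hence, on $[0,\tau]$,
$$
\kappa\le c_0O^*,\qquad m_t\le2\kappa_t+2\kappa_{t-\delta/2}\le4c_0O^*.
$$
The equation for $X$ now gives $\operatorname{osc}_\delta(X;[0,\tau])\le CO^*$. Thus $\tau<t_1$ forces $O^*\ge\delta^a/C$. Since $a<1/2$, the exponential martingale inequality proves (a).

For (b), let $s\le t\le\tau$. To estimate $k_t-k_s$ we may replace $t$ by the last boundary time in $[s,t]$; if there is none, the increment is zero. Then $S_t\ge0$ and $S_s\le\delta^a$, so (4) gives
$$
k_t-k_s=\kappa_t-\kappa_s+\delta^{-1}\int_s^tm_v\,dv\le C\big(O(s,t)+\delta^a\big).
$$
For all $s\le t\le\tau$ we also have $\int_s^t|\beta^\delta_v|\,dv\le2K(k_t-k_s+\delta^a)$. So $|X_t-X_s|$ obeys the same bound as $k_t-k_s$, and the Burkholder–Davis–Gundy inequality proves (b).

Finally, $m\le\delta^a$ on $[0,\tau]$ and $\int_0^\tau m_v\,dv\le\delta k_\tau$. The relative entropy therefore satisfies
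$$
\operatorname{Ent}(\mathbb Q_\delta\,|\,\mathbb P)\le C+C\delta^{-2}\,\mathbb E^{\mathbb Q_\delta}\int_0^\tau m_v^2\,dv\le C\delta^{a-1}.
$$
Assertion (c) follows from the entropy inequality
$$
\mathbb Q(\mathcal A)\log\frac1{\mathbb P(\mathcal A)}\le\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)+\log2. \qquad\square
$$

**Proposition 2.3.** *Let $(Y,Z)$ and $(Y',Z')$ be regular solutions on $[t_0,t_1]$ for coefficients $(f,h)$ and $(f',h')$ satisfying (H₁). Put*
$$
\overline Y=Y-Y',\qquad \overline f_s=(f-f')(s,Y'_s,Z'_s),\qquad \overline h_s=(h-h')(s,Y'_s,Z'_s).
$$
*There are a process $\Gamma$ with $0<\Gamma\le e^{KT}$, and $\tau,\mathbb Q_\delta$ as in Lemma 2.2, such that for every $\mathcal A\in\mathcal F_{t_0}$,*

$$
\mathbb E[\overline Y_{t_0};\mathcal A]=\lim_{\delta\to0}\mathbb E^{\mathbb Q_\delta}\Big[\Gamma_{t_1}\overline Y_{t_1}+\int_{t_0}^{t_1}\Gamma_s(\overline f_s\,ds+\overline h_s\,dk_s);\ \mathcal A\cap\{\tau=t_1\}\Big]. \tag{5}
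$$

**Proof.** Put $\overline Z=Z-Z'$. Using difference quotients, write
$$
f(s,Y,Z)-f(s,Y',Z')=\alpha\overline Y+\mu\cdot\overline Z,\qquad h(s,Y,Z)-h(s,Y',Z')=\widehat\alpha\,\overline Y+\beta\cdot\overline Z,
$$
with $|\alpha|,|\mu|\le K$ and $-K\le\widehat\alpha\le0$. At boundary times, construct $\beta$ by changing first the tangential and then the normal component of $z$. Then $|\beta|\le2K$, and (H₁)(iii) gives $\beta\cdot n\ge\theta-1$.

Choose $q>1/2$ such that $Z$ and $Z'$ are $q$-regular, and apply Lemma 2.2 with $a>1-q$. Set $\Gamma_t=\exp\int_{t_0}^t(\alpha\,ds+\widehat\alpha\,dk)$. Itô's formula gives
$$
\overline Y_{t_0}=\Gamma_\tau\overline Y_\tau+\int_{t_0}^\tau\Gamma(\overline f\,ds+\overline h\,dk)-\int_{t_0}^\tau\Gamma\overline Z\cdot\sigma\,d\widetilde W+R_\delta,
$$
where, by Fubini's theorem,
$$
R_\delta=\int_{t_0}^\tau\Gamma\overline Z\cdot(\beta\,dk-\beta^\delta ds)
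=\int_{t_0}^\tau\beta_s\cdot\Big(\Gamma_s\overline Z_s-\frac1\delta\int_s^{(s+\delta)\wedge\tau}\Gamma_v\overline Z_v\,dv\Big)dk_s.
$$

Let $\Sigma_\varepsilon$ be the open $\varepsilon$-neighbourhood of the union of the two exceptional sets. Let $J_i$ be the finitely many components of $[t_0,t_1]\setminus\Sigma_\varepsilon$. For $\delta<\varepsilon$, treat separately the times in $\Sigma_{2\varepsilon}$ and those in $[\tau-\delta,\tau]$. Since $m\le\delta^a$ and $\operatorname{osc}_\delta(\Gamma;[t_0,\tau])\le C\delta^a$, we get
$$
|R_\delta|\le C'\Big[\delta^a+\int_{t_0}^\tau1_{\Sigma_{2\varepsilon}}\,dk+(k_\tau-k_{t_0})\Big(\delta^a+\max_i\operatorname{osc}_\delta(\overline Z;J_i)\Big)\Big].
$$
Here $C'$ may depend on the two solutions, but not on $\delta$ or $\varepsilon$.

The oscillations are bounded and tend to zero in $\mathbb Q_\delta$-probability, by Lemma 2.2(c). By Lemma 2.2(b),
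$$
\limsup_{\delta\to0}\mathbb E^{\mathbb Q_\delta}|R_\delta|\le C'\sqrt\varepsilon,
$$
so this limit is zero. By (a) and (b), the contribution of $\{\tau<t_1\}$ to the first two terms of the formula for $\overline Y_{t_0}$ also tends to zero. Since $\mathbb Q_\delta=\mathbb P$ on $\mathcal F_{t_0}$, we obtain (5). □

**Remark 2.2.** We will use (5) in the following form. Suppose that $X$ starts from a deterministic point at time $t_0$ and that $\overline Y_{t_0}$ is deterministic. Put
$$
\|\Theta\|_*=\limsup_{\delta\to0}\mathbb E^{\mathbb Q_\delta}[|\Theta|^p;\ \tau=t_1]^{1/p}.
$$
Then Lemma 2.2(b) and the Cauchy–Schwarz inequality give

$$
|\overline Y_{t_0}|\le C\|\overline Y_{t_1}\|_*+C\sqrt{t_1-t_0}\;\Big\|\sup_{t_0\le s\le t_1}(|\overline f_s|+|\overline h_s|)\Big\|_*, \tag{6}
$$

$$
\Big\|\sup_{s\le v\le t}|X_v-X_s|\Big\|_*\le C\sqrt{t-s}. \tag{7}
$$

The seminorm depends on the two solutions, but these constants do not.

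**Proof of Theorem 2.1(i).** Take $t_1=T$ in (5). The right-hand side is non-positive for every $\mathcal A$, so $Y_{t_0}\le Y'_{t_0}$ almost surely. For equal data this gives $Y=Y'$. The martingale parts then agree, so $Z=Z'$ almost everywhere. By continuity, $Z=Z'$ off a finite set of times. □

## 3. The Markovian case and nonlinear oblique boundary conditions

In this section $F$ and $H$ satisfy (H₂) and do not depend on $\omega$. The terminal function $l$ is Lipschitz on $\overline G$, and
$$
A=1+\sup|l|+\operatorname{Lip}(l).
$$
Let $[u]_{1+\gamma}$ be the sum of two seminorms: the $\gamma$-Hölder seminorm of $\nabla u$ for the distance $|t-t'|^{1/2}+|x-x'|$, and the $(1+\gamma)/2$-Hölder seminorm of $u$ in time.

Hölder gradient estimates for (2) are known [8, 12]. We give a proof because Section 4 needs bounds that are linear in $A$ and use only the constants in (H₂).

**Theorem 3.1.** *There is $\gamma\in(0,1)$, depending only on $d,\sigma,K,\theta$, such that (2) has a solution $u\in C([0,T]\times\overline G)\cap C^{1,2}((0,T)\times G)$ with*

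$$
|u|+|\nabla u|\le CA,\qquad [u]_{1+\gamma;\,[0,t]\times\overline G}\le CA\,(T-t)^{-\gamma/2}\quad(t<T). \tag{8}
$$

*The boundary condition holds pointwise for $t<T$. For every $(t,x)$, the pair $(u,\nabla u)(s,X^{t,x}_s)$ is the regular solution of (1) on $[t,T]$ with $\xi=l(X^{t,x}_T)$. The same constants apply to all smaller terminal times.*

We need a Liouville theorem and an a priori estimate.

**Lemma 3.2.** *Let $\mathsf a$ be a symmetric matrix with eigenvalues in $[1/K_1,K_1]$. Let $\Psi:\mathbb R^d\to\mathbb R$ be $K_1$-Lipschitz, with $\Psi(z+\lambda e_d)-\Psi(z)\ge\theta\lambda$ for $\lambda\ge0$. There is $\gamma=\gamma(d,K_1,\theta)\in(0,1)$ with the following property. If $[v]_{1+\gamma}<\infty$ on $[0,\infty)\times\{y_d\ge0\}$ and*
$$
\partial_sv+\tfrac12\operatorname{tr}(\mathsf a\nabla^2v)=0\quad(y_d>0),\qquad \Psi(\nabla v)=0\quad(y_d=0),
$$
*then $v$ is affine in $y$ and independent of $s$.*

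**Proof.** Write $y=(y',y_d)$. For $s_0\ge0$ and a tangential vector $y_0$, put
$$
V(s,y)=v(s+s_0,y+y_0)-v(s,y).
$$
This function solves the interior equation and grows at most like $(1+|y|+\sqrt s)^\gamma$. On the boundary it satisfies $\theta|\partial_dV|\le K_1|\nabla_{y'}V|$.

Let $Q_R=[0,R^2]\times\{|y|\le R,\ y_d\ge0\}$. Suppose that $0\le V\le1$ on $Q_3$. Replacing $V$ by $1-V$ if necessary, assume that $V(2,e_d)\ge1/2$. For $\varepsilon\in(0,1/4)$, the interior Harnack inequality gives $V\ge c>0$ on $\{s\le1,\ |y'|\le1,\ y_d=\varepsilon\}$, with $c=c(\varepsilon,d,K_1)$. On the box $\{0\le s\le1,\ |y'|\le1,\ 0\le y_d\le\varepsilon\}$ consider
$$
\psi=c\Big(\frac12+\frac{y_d}{4\varepsilon}+\frac{y_d^2}{4\varepsilon^2}-|y'|^2-s\Big).
$$
Fix $\varepsilon=\varepsilon(d,K_1,\theta)$ so small that $\partial_s\psi+\frac12\operatorname{tr}(\mathsf a\nabla^2\psi)>0$ in the box and $\theta\,\partial_d\psi>K_1|\nabla_{y'}\psi|$ on its bottom.

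We have $V\ge\psi$ where $s=1$, $|y'|=1$ or $y_d=\varepsilon$. The two strict inequalities exclude a negative minimum of $V-\psi$ anywhere else. Hence $V\ge\psi\ge c/4$ on $Q_\varepsilon$. By scaling,
$$
\operatorname{osc}_{Q_{\varepsilon R}}V\le(1-c/4)\operatorname{osc}_{Q_{3R}}V\qquad(R>0).
$$

Choose $\gamma$ with $(1-c/4)(3/\varepsilon)^\gamma<1$. Iteration and the growth bound show that $V$ is constant. This constant is a continuous additive function of $(s_0,y_0)$, hence linear. The Hölder bound in time forces the coefficient of $s_0$ to vanish. Thus $v$ is a linear function of $y'$ plus a function of $y_d$, and the equation shows that the latter is affine. □

The same conclusion holds on $[0,\infty)\times\mathbb R^d$ with no boundary condition, by the interior derivative estimates applied to $V$.

**Lemma 3.3.** *The bounds (8) hold, on its interval of definition, for every solution of (2) in the parabolic Hölder space $C^{2+\gamma}([t_*,T]\times\overline G)$.*

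**Proof.** By Itô's formula, $(u,\nabla u)(s,X_s)$ is a regular solution. Put $\Lambda=\sup|\nabla u|$ and $D_t=\sqrt{T-t}$. Apply (6) and (7) with $f'=h'=0$ and the constant solutions $0$, $l(x)$ and $u(s,x)$. This gives

$$
|u|\le CA,\qquad |u(t,x)-l(x)|\le CAD_t,\qquad |u(t,x)-u(s,x)|\le C(A+\Lambda)|t-s|^{1/2}. \tag{9}
$$

Let
$$
B=\sup_tD_t^\gamma\,[u]_{1+\gamma;\,[t_*,t]\times\overline G}<\infty.
$$
For $\varepsilon\le1$, on $B(x,\varepsilon D_t)\cap G$ the function $u(t,\cdot)$ oscillates by at most $CAD_t$, and its gradient by at most $CB\varepsilon^\gamma$. Therefore
$$
\Lambda\le C\varepsilon^\gamma B+CA/\varepsilon.
$$
It remains to show that $B\le CA$.

If this fails, there is a sequence of data, with the same $K$ and $\theta$, and of solutions for which $B/A\to\infty$. We omit the index. By the last display, $(A+\Lambda)/B\to0$.

Choose $t<T$ and two points of $[t_*,t]\times\overline G$, at parabolic distance $r$, at which one of the two Hölder quotients is at least $B'/4$, where $B'=BD_t^{-\gamma}$. By the definition of $\Lambda$ and (9), $B'r^\gamma\le C(A+\Lambda)$. Hence $r/D_t\to0$.

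Let $s_0$ be the earlier of the two times, and let $x_0$ be one of the two positions. Along a subsequence, $\operatorname{dist}(x_0,\partial G)/r$ either tends to infinity or stays bounded. In the second case replace $x_0$ by its nearest boundary point. Put
$$
v(s,y)=\frac{u(s_0+r^2s,x_0+ry)-u(s_0,x_0)-r\nabla u(s_0,x_0)\cdot y}{B'r^{1+\gamma}}.
$$
Then $v$ and $\nabla v$ vanish at the origin, and $[v]_{1+\gamma}\le2$ for $0\le s\le D_t^2/(2r^2)$. Moreover,
$$
\Big|\partial_sv+\tfrac12\operatorname{tr}\big(\sigma\sigma^*(x_0+ry)\nabla^2v\big)\Big|\le\frac{C(A+\Lambda)r^{1-\gamma}}{B'}\to0.
$$
Along a subsequence, $v$ and $\nabla v$ converge locally uniformly. The limit solves a constant-coefficient equation for all $s>0$, in the whole space or in a half-space.

In the half-space case, put $\mathcal B(t,x,y,z)=z\cdot n(x)+H(t,x,y,z)$ and
$$
\Psi(z)=\frac{\mathcal B\big(s_0,x_0,u(s_0,x_0),\nabla u(s_0,x_0)+B'r^\gamma z\big)}{B'r^\gamma}.
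$$
These functions vanish at $0$, are $(K+1)$-Lipschitz, and increase at rate at least $\theta$ in the direction $n(x_0)$. So they converge along a further subsequence. On the rescaled boundary, (H₂) and (9) give
$$
|\Psi(\nabla v(s,y))|\le\frac{C(A+\Lambda)r^{1-\gamma}}{B'}\big(\sqrt s+|y|\big)\to0.
$$

In both cases the limit of $v$ is therefore affine and independent of time, by Lemma 3.2 or its whole-space version. But one of its Hölder quotients, at two points at distance one, is at least $1/4$. This is a contradiction. □

**Proof of Theorem 3.1.** Extend $H$ from $\partial G$ to be constant along normals, and mollify $F$, $H$ and $l$. The hypotheses persist with $CK$, $\theta/2$ and $CA$, and we take $\gamma$ for these constants.

To make the smoothed terminal function compatible, let $\lambda(x)$, for $x\in\partial G$, solve
$$
\partial l/\partial n+\lambda+H(T,x,l,\nabla l+\lambda n)=0.
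$$
By obliqueness, $\lambda$ is smooth and $|\lambda|\le CA$. Extend it smoothly and add $\varepsilon\zeta(\phi/\varepsilon)\lambda$ to $l$, where $\zeta$ is smooth and compactly supported, $\zeta(0)=0$ and $\zeta'(0)=1$. For small $\varepsilon$, the new function satisfies the boundary condition, is uniformly close to $l$, and has Lipschitz constant at most $CA$.

A uniformly parabolic problem with Hölder coefficients, smooth nonlinearities, an oblique boundary condition and compatible $C^{2+\gamma}$ data has a $C^{2+\gamma}$ solution on a short time interval [14, Section 8.5]. Let $(t_*,T]$ be the maximal interval of existence. By Lemma 3.3, $\nabla u$ is bounded and uniformly $\gamma$-Hölder near $t_*$.

On a boundary cylinder of radius $r$, freeze the vector $n+\partial_zH$ at one point and write the boundary condition as a linear oblique condition with this constant vector. Its right-hand side has $C^{1+\gamma}$ seminorm at most
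$$
C'r^\gamma\|u\|_{C^{2+\gamma}}+C'(1+\|u\|_{C^{1,2}}),
$$
where $C'$ depends on the smoothed data and on $T-t_*$. For small $r$, the linear Schauder estimates [10, Chapter IV] and interpolation absorb both norms. Thus $\|u\|_{C^{2+\gamma}}$ stays bounded, and the solution extends to $[0,T]$.

Now remove the smoothing. By (8) and (9), a subsequence converges uniformly, and its gradients converge locally uniformly on $[0,T)\times\overline G$. The limit satisfies (8) and the boundary condition. It solves the interior equation classically by the interior Schauder estimates. Equation (1) passes to the limit by dominated convergence, and the solution is regular by (3) and (8). □

## 4. Existence of solutions for path-dependent data

### 4.1. Approximation on a time grid

Assume (H₂). Let $N$ be a large power of two, and put $\Delta=T/N\le1$ and $t_i=i\Delta$. A *step path* is a path in $\overline G$ which is constant on each $[t_i,t_{i+1})$. For $t\in[t_i,t_{i+1})$, let $\omega^{t,x}$ be the random step path equal to $\omega$ on $[0,t_{i+1})$ and to $X^{t,x}_{t_j}$ on $[t_j,t_{j+1})$ for $j>i$.

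We define $u_N(t,x,\omega)$ backwards in time, starting from $u_N(T,\cdot,\cdot)=g$. On $[t_i,t_{i+1})$ it is the function given by Theorem 3.1 with the coefficients frozen at $\omega$ and with terminal function
$$
l_{i+1}(x)=u_N(t_{i+1},x,\omega[x]).
$$
Here $\omega[x]$ is $\omega$ with its value on $[t_{i+1},t_{i+2})$ replaced by $x$; if $i+1=N$, it is $\omega$ itself. On this interval $u_N$ depends only on the restriction of $\omega$ to $[0,t_{i+1})$. Put
$$
\Lambda_i=1+K+\sup_{t_i\le t<T}\ \sup_{x,\omega}|\nabla u_N(t,x,\omega)|,\qquad \Lambda_N=1+K.
$$

We check by backward induction that this construction is legitimate. Suppose it has been carried out on $[t_i,T]$, with $\Lambda_i<\infty$. By Theorem 3.1 and the Markov property, the pair
$$
(u_N,\nabla u_N)(s,X^{t,x}_s,\omega^{t,x}),\qquad t\le s\le T,
$$
solves (1) with $\omega^{t,x}$ as the path argument of $g,F,H$. It is regular, the exceptional times being the grid points. From (6) we obtain, for $t\in[t_i,t_{i+1})$,

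$$
|u_N|\le C,\qquad |u_N(t,x,\omega)-u_N(t,x,\omega')|\le C\Lambda_i\|\omega-\omega'\|_{t_{i+1}}. \tag{10}
$$

Consequently,

$$
\operatorname{Lip}(l_i)\le C\sup_{x,\omega}|\nabla u_N(t_i,x,\omega)|+C\Lambda_i\Delta^{1/p}<\infty, \tag{11}
$$

and the construction continues to the preceding interval.

Call $t\in[t_i,t_{i+1})$ *good* if $t_{i+1}-t\ge\Delta^4$. All grid points below $T$ are good.

**Proposition 4.1.** *There are $\varepsilon,\nu>0$ such that, for all large $N$, we have $\Lambda_0\le C$ and*

$$
|u_N(t,y,\omega)-u_N(t,x,\omega)-\nabla u_N(t,x,\omega)\cdot(y-x)|\le C|y-x|^{1+\nu} \tag{12}
$$

*whenever $t$ is good and $|y-x|\le(1\wedge\sqrt{T-t})^{1+\varepsilon}$.*

**Proof.** Fix a good time $t\in[t_i,t_{i+1})$, a point $x$ and a step path $\omega$. We may assume that $\omega=x$ on $[t_{i+1},T]$. For $0<R\le1\wedge\sqrt{T-t}$, let $w_R$ be the function given by Theorem 3.1 with terminal time $t+R^2$, coefficients frozen at $\omega$, and terminal function $u_N(t+R^2,\cdot,\omega)$. Its constant $A$ is at most $C\Lambda_i$. We claim that

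$$
|u_N(t,y,\omega)-w_R(t,y)|\le C\Lambda_iR^{1+1/(2p)},\qquad |y-x|\le R. \tag{13}
$$

If $t+R^2<t_{i+1}$, the two functions agree by uniqueness. Otherwise $\Delta\le\sqrt R$, because $t$ is good. Compare the two solutions started from $(t,y)$ on $[t,t+R^2]$. The parts of $\omega$ and $\omega^{t,y}$ that enter their data differ on a set of length at most $R^2+\Delta\le2\sqrt R$. On this set they differ by at most
$$
R+\sup_{t\le s\le t+R^2}|X^{t,y}_s-y|.
$$
Thus (13) follows from (6), (7), (10) and (H₂).

Put $\varepsilon=1/(2p(1+\gamma))$, $r=R^{1+\varepsilon}$ and $z_R=\nabla w_R(t,x)$. Then
$$
r^{1+\gamma}R^{-\gamma}=R^{1+1/(2p)}=rR^{\varepsilon\gamma}.
$$
By (13) and (8) for $w_R$,

$$
|u_N(t,y,\omega)-u_N(t,x,\omega)-z_R\cdot(y-x)|\le C\Lambda_i\,rR^{\varepsilon\gamma},\qquad |y-x|\le r. \tag{14}
$$

Comparing (14) for $R$ and $R/2$ gives $|z_R-z_{R/2}|\le C\Lambda_iR^{\varepsilon\gamma}$. For small $R$ we have $z_R=\nabla u_N(t,x,\omega)$. Summing over dyadic scales, we get

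$$
|\nabla u_N(t,x,\omega)-z_R|\le C\Lambda_iR^{\varepsilon\gamma}. \tag{15}
$$

Together, (14) and (15) prove (12) with $\nu=\varepsilon\gamma/(1+\varepsilon)$ and constant $C\Lambda_i$.

It remains to bound $\Lambda_0$. Let $i<m\le N$ with $t_m-t_i\le R_0^2\le1$. For $i\le j<m$, apply (15) at $t=t_j$ with $R^2=t_m-t_j$. By (8), $|z_R|\le C\Lambda_m$, and so
$$
\sup_{x,\omega}|\nabla u_N(t_j,x,\omega)|\le C\Lambda_m+C\Lambda_iR_0^{\varepsilon\gamma}.
$$
Now use (11) and (8) on each grid interval in $[t_i,t_m]$. This gives
$$
\Lambda_i\le C\Lambda_m+C\big(R_0^{\varepsilon\gamma}+\Delta^{1/p}\big)\Lambda_i.
$$
Fix $R_0$ small, and take $N$ so large that $\Delta\le R_0^2$ and the last coefficient is at most $1/2$. Then $\Lambda_i\le2C\Lambda_m$. At most $1+2T/R_0^2$ such steps cover $[0,T]$, so $\Lambda_0$ is bounded independently of $N$. □

### 4.2. Passage to the limit

**Proof of Theorem 2.1(ii).** For a continuous path $\omega$, let $\omega^N$ be the step path with values $\omega_{t_i}$. Consider the $L^p(0,T)$ distance between $(\omega^N)^{t,x}$ and the path which follows $\omega$ before $t$ and $X^{t,x}$ afterwards. By (7), its $\|\cdot\|_*$ seminorm is at most
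$$
\|\omega^N-\omega\|_T+C\Delta^{1/p}.
$$
By (6) and the bound on $\Lambda_0$, the functions $u_N(t,x,\omega^N)$ are Cauchy, uniformly in $(t,x)$. Their limit $u(t,x,\omega)$ depends only on the restriction of $\omega$ to $[0,t]$. It is Lipschitz in $x$ and equals $g$ at time $T$.

For $t<s$, compare the $N$th solution started from $(t,x)$ with the constant $u_N(s,x,\omega^N)$ on $[t,s]$. By (6), (7) and (10), their difference at time $t$ is at most $C(s-t+\Delta)^{1/p}$. Hence

$$
|u(t,x,\omega)-u(s,x,\omega)|\le C|t-s|^{1/p}. \tag{16}
$$

The times which are not good form $N$ intervals of length $\Delta^4$. By (3), their expected $dk$-measure is at most $CN\Delta^2=C\Delta$. Their Lebesgue measure obeys the same bound, which is summable over powers of two. Thus the set $\mathcal G$ of times that are good for all large $N$ has full Lebesgue measure and, almost surely, full $dk$-measure.

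For $t\in\mathcal G$, estimate (12) and uniform convergence show that $\nabla u_N(t,x,\omega^N)\to\nabla u(t,x,\omega)$ and that $u$ satisfies (12). Let $t,s\in\mathcal G\cap[0,T']$ with $T'<T$. By (12) and (16),
$$
|\nabla u(t,x,\omega)-\nabla u(s,x',\omega)|\le C\big(r^\nu+|t-s|^{1/p}/r\big)
$$
whenever $r\ge|x-x'|$ and $r$ is small enough in terms of $T'$. Since $\mathcal G$ is dense, (12) and this estimate extend to all times. So $\nabla u(\cdot,\cdot,\omega)$ has a modulus of continuity on $[0,T']\times\overline G$ which does not depend on $\omega$.

Define
$$
Y_t=u(t,X_t,X),\qquad Z_t=\nabla u(t,X_t,X)\quad(t<T),\qquad Z_T=0.
$$
These processes are bounded and adapted, $Y$ is continuous, and $Z$ is continuous on $[0,T)$. By (3), $Z$ is $q$-regular for every $q<1$.

The pairs $(u_N,\nabla u_N)(t,X_t,X^N)$ solve (1) with path argument $X^N$. They converge boundedly to $(Y,Z)$, almost everywhere for both $d\mathbb P\,dt$ and $d\mathbb P\,dk_t$. By dominated convergence, $(Y,Z)$ solves (1). □

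## 5. Sharpness of the exponent $1/2$

Let $G$ be the unit disc, $b=0$ and $\sigma=I$. Put
$$
\rho=\frac{1-|X|^2}2,\qquad B_t=\int_0^tX_s^\perp\cdot dW_s,\qquad c=\frac1{20}.
$$
Then $d\rho=-X\cdot dW-dt+dk$. Both $B$ and $\rho$ have quadratic variation $\int|X|^2dt$, and their covariation is zero.

We first construct an integrand that collects a fixed fraction of the local time while its stochastic integral remains under control.

**Lemma 5.1.** *There is a continuous adapted process $\chi$ with values in $[0,1]$, $q$-regular for every $q<1/2$, such that almost surely*

$$
\int_0^t\chi_s\,(dB_s-dk_s)\le\frac12-ck_t,\qquad 0\le t\le T. \tag{17}
$$

**Proof.** Put $U_t=\int_0^t\chi\,(dB-dk)+ck_t$. We define $\chi$ in successive stages $j=3,4,\dots$, starting from $\chi_0=0$. During stage $j$, set
$$
\varepsilon=2^{-j},\qquad x_t=\rho_t/\varepsilon,\qquad I_t=1_{\{x_t\le1/2\}},\qquad d\chi_t=\varepsilon^{-2}(I_t-\chi_t)\,dt.
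$$
Stage $j$ ends when $U$ first reaches $\sum_{i=3}^ji^{-2}$. All these levels are below $1/2$.

Define functions on $[0,\infty)$ by
$$
\psi_1(0)=0,\qquad \psi_1'(x)=-c(1-2x)^+,\qquad \psi_2(x)=c-\tfrac12e^{-2x}.
$$
During stage $j$, apply Itô's formula to
$$
E=U/\varepsilon+\psi_1(x)+\chi\psi_2(x).
$$
The coefficient of $dk$ is $\varepsilon^{-1}(c-\chi+\psi_1'(0)+\chi\psi_2'(0))=0$. The coefficient of $\varepsilon^{-2}dt$ is
$$
\begin{aligned}
&\tfrac12|X|^2(\psi_1''+\chi\psi_2'')-\varepsilon(\psi_1'+\chi\psi_2')+(I-\chi)\psi_2\\
&\qquad\le I\Big(3c-\frac1{2e}\Big)+\chi\Big(\big(\tfrac12-|X|^2\big)e^{-2x}-c\Big)\le-\frac{I+\chi}{40}.
\end{aligned}
$$
The last inequality uses that $|X|^2<1/2$ implies $x>2$. Furthermore,
$$
\varepsilon^2\,\frac{d\langle E\rangle}{dt}\le\chi^2+(\psi_1'+\chi\psi_2')^2\le3(I+\chi).
$$
Thus $\exp(E/60)$ is a positive local supermartingale during the stage. Since $|\psi_1+\chi\psi_2|\le1/2$, optional stopping gives

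$$
\mathbb P(\text{stage }j\text{ ends by time }T)\le\exp\Big(\frac{1-2^jj^{-2}}{60}\Big). \tag{18}
$$

Almost surely, only finitely many stages occur. So $\chi$ is defined on $[0,T]$ and $U<1/2$, which is (17).

If stage $j$ has not ended by time $T$, then $\chi$ is $4^j$-Lipschitz. Given $\eta>0$, take the largest $j$ with $4^j\delta\le\eta$. By (18), for small $\delta$ and some $c_\eta>0$,
$$
\mathbb P\big(\operatorname{osc}_\delta(\chi;[0,T])>\eta\big)\le\exp\Big(-\frac{c_\eta\,\delta^{-1/2}}{\log^2(1/\delta)}\Big). \qquad\square
$$

**Proof of Theorem 2.1(iii).** The data satisfy (H₂) with $K=\theta=1$. We construct $Y$ as a product of two processes, at least one of which vanishes at time $T$.

Let $M$ solve
$$
dM=2\chi\sqrt M\,(dB-dk),\qquad M_0=1,
$$
until it reaches zero, and let it stay at zero afterwards. The square root is locally Lipschitz on $(0,\infty)$, so this defines an adapted process up to absorption or explosion. On that interval, Itô's formula and (17) give
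$$
\sqrt{M_t}=1+\int_0^t\chi\,(dB-dk)-\int_0^t\frac{\chi^2|X|^2}{2\sqrt M}\,ds\le\frac32-\frac{k_t}{20}.
$$
Hence there is no explosion, $0\le M\le9/4$, and $M_t=0$ whenever $k_t\ge30$. The integrands in $dM$ are bounded, so $M$ is $q$-regular for every $q<1$.

Next, let $\psi$ be a smooth bounded function with bounded derivatives, zero on $[0,30]$ and positive on $(30,\infty)$. Put
$$
v(t,x,\lambda)=\mathbb E\,\psi(\lambda+k^{t,x}_T),\qquad V_t=\mathbb E[\psi(k_T)\,|\,\mathcal F_t]=v(t,X_t,k_t).
$$
Since $k_T\ge|W_T|-2$, we have $V_0>0$. By rotation invariance, $v$ is radial in $x$.

Let $e_\lambda(s)=\mathbb E\,\psi'(\lambda+k^{s,x_*}_T)$, where $x_*$ is any boundary point. By (3) and time homogeneity, $e_\lambda$ is bounded and $1/2$-Hölder, uniformly in $\lambda$. The identity
$$
\psi(\lambda+k^{t,x}_T)=\psi(\lambda)+\int_t^T\psi'(\lambda+k^{t,x}_T-k^{t,x}_s)\,dk^{t,x}_s
$$
and the Markov property give
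$$
v(t,x,\lambda)=\psi(\lambda)+\mathbb E\int_t^Te_\lambda(s)\,dk^{t,x}_s.
$$
Thus $v(\cdot,\cdot,\lambda)$ is the function of Theorem 3.1 for $F=0$, $H=e_\lambda(t)$ and $l=\psi(\lambda)$. In particular (8) holds uniformly in $\lambda$. As $v$ is also Lipschitz in $\lambda$, interpolation shows that $\nabla v$ is uniformly continuous in $(t,x,\lambda)$ for $t\le T'<T$.

From any rational time until the next boundary visit, $k$ is constant, and so $dV=\nabla v(t,X,k)\cdot dW$ on that interval. These intervals cover almost every time. Since $V$ is a martingale in the Brownian filtration, the formula holds on all of $[0,T]$. The vector $\nabla v$ is parallel to $X$, so $\langle V,M\rangle=0$.

Finally, put $Z_T=0$ and
$$
Y=VM,\qquad Z_t=2V_t\chi_t\sqrt{M_t}\,X_t^\perp+M_t\nabla v(t,X_t,k_t)\quad(t<T).
$$
On the boundary, $X^\perp\cdot Z=2V\chi\sqrt M$. The product rule therefore gives
$$
dY=Z\cdot dW-X^\perp\cdot Z\,dk.
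$$
Also $Y_T=\psi(k_T)M_T=0$, while $Y_0=V_0>0$. Both $Y$ and $Z$ are bounded. On every $[0,T']$ with $T'<T$, the process $Z$ is a uniformly continuous function of $(t,X,k,\chi,M)$. It is therefore continuous on $[0,T)$ and $q$-regular for every $q<1/2$. □

## References

[1] Barles, G. (1999). Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications. *J. Differential Equations* **154** 191–224.

[2] Bouchard, B., Loeper, G. and Tan, X. (2021). Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability. arXiv:2107.01956.

[3] Buckdahn, R., Li, J. and Li, Y. (2026). Stochastic differential games with random coefficients and state constraints: associated stochastic Hamilton–Jacobi–Bellman–Isaacs equations with Neumann boundary conditions. arXiv:2610.28062.

[4] Caffarelli, L.A. (1989). Interior a priori estimates for solutions of fully non-linear equations. *Ann. of Math.* **130** 189–213.

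[5] Cheridito, P., Soner, H.M., Touzi, N. and Victoir, N. (2007). Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs. *Comm. Pure Appl. Math.* **60** 1081–1110.

[6] Delbaen, F. and Schachermayer, W. (1995). The existence of absolutely continuous local martingale measures. *Ann. Appl. Probab.* **5** 926–945.

[7] Di Persio, L., Garbelli, M. and Zălinescu, A. (2026). Mild solutions for path-dependent parabolic PDEs with Neumann boundary conditions via generalized BSDEs. arXiv:2601.16178.

[8] Dong, G. (1988). Initial and nonlinear oblique boundary value problems for fully nonlinear parabolic equations. *J. Partial Differential Equations* **1**.

[9] El Karoui, N. and Huang, S.-J. (1997). A general result of existence and uniqueness of backward stochastic differential equations. In *Backward Stochastic Differential Equations*. Pitman Res. Notes Math. Ser. **364** 27–36.

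[10] Ladyženskaja, O.A., Solonnikov, V.A. and Ural'ceva, N.N. (1968). *Linear and Quasilinear Equations of Parabolic Type*. Providence: Amer. Math. Soc.

[11] Li, J. and Tang, S. (2012). Optimal stochastic control with recursive cost functionals of stochastic differential systems reflected in a domain. arXiv:1202.1412.

[12] Lieberman, G.M. (1996). *Second Order Parabolic Differential Equations*. Singapore: World Scientific.

[13] Lions, P.-L. and Sznitman, A.-S. (1984). Stochastic differential equations with reflecting boundary conditions. *Comm. Pure Appl. Math.* **37** 511–537.

[14] Lunardi, A. (1995). *Analytic Semigroups and Optimal Regularity in Parabolic Problems*. Basel: Birkhäuser.

[15] Pardoux, E. and Peng, S. (1990). Adapted solution of a backward stochastic differential equation. *Systems Control Lett.* **14** 55–61.

[16] Pardoux, E. and Zhang, S. (1998). Generalized BSDEs and nonlinear Neumann boundary value problems. *Probab. Theory Related Fields* **110** 535–558.

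[17] Ren, Z., Touzi, N. and Zhang, J. (2017). Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs. *SIAM J. Math. Anal.* **49** 4093–4116.

[18] Simon, L. (1997). Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* **5** 391–407.
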